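# The Maximal Entropy of Near-Extremal 5-Branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask whether the Bekenstein-Hawking entropy of intersecting 5-branes on $T^7$ is the largest horizon entropy at given mass and charges. We compare it with that of all maximal initial data of $D=4$, ${\cal N}=8$ supergravity bounded by a minimal surface, with no symmetry imposed on the 70 scalars and 56 electric and magnetic fields. We prove a sharp inequality which turns the $E^{3/2}$ law of Klebanov and Tseytlin into an upper bound, and extends it to non-zero chemical potentials for 3-branes and momentum. We also show that the familiar 3- and 4-charge entropies are not always maximal. For a heavy stack of 5-branes with non-positive quartic invariant, we find the exact point at which they cease to be. For a family of charges beyond this point we determine the true maximum, which is a new $E^{3/2}$ law.

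## 1. Introduction

Four-dimensional black holes made of intersecting M-branes are one of the main sources of information about the density of states of M-theory. Klebanov and Tseytlin [1] examined the near-extremal entropy of three, two and one stacks of 5-branes on $T^7$, which grows as $E^{1/2}$, $E$ and $E^{3/2}$ respectively. For $n_1$ parallel 5-branes of volume $V$ they found

$$
S_*(E)=\frac{4\sqrt{\pi n_1}}{3T_3\sqrt{3V}}\;E^{3/2},
\tag{1.1}
$$

where $T_3$ is the tension of a 5-brane wrapped over the transverse 2-torus. They interpreted (1.1) as the microcanonical entropy of 3-branes inside the 5-branes. Brane-antibrane models reproduce the same growth [3,4], and the supersymmetric states have since been counted exactly [5].

However, (1.1) is computed from one static, spherically symmetric solution. It can be a microcanonical entropy only if no other configuration with the same mass and charges has a larger horizon. This is a Penrose inequality. Sharp inequalities of this type are known for neutral black holes [6,7] and for Einstein-Maxwell theory [8]. Recent preprints extend them to general extrinsic curvature, in one case by reducing the charged problem to the neutral one [9]. None of these results allows the gauge couplings to depend on scalars, as they do for 5-branes. A dilatonic version was conjectured in [8], and special supergravity initial data were studied in [10].

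There is also reason to doubt the inequality in full supergravity. Supersymmetric multi-center solutions can have more entropy than a single black hole [11], and probe calculations show that non-extremal black holes may gain entropy by emitting branes [12].

In this paper we prove a sharp Penrose inequality for ${\cal N}=8$ supergravity with all of its bosonic fields, and construct initial data which violate it outside a certain range of chemical potentials. For a heavy stack of 5-branes, when the product of the four charges is not positive, the two results meet and give a necessary and sufficient condition. Of the three laws discussed in [1], the $E^{3/2}$ and $E$ laws are true maxima. The $E^{1/2}$ law is not, although it becomes one if a single Kaluza-Klein magnetic field is excluded.

## 2. Intersecting 5-branes and their competitors in $D=4$

### 2.1. Review

We set the four-dimensional Newton constant to one. Let $Q_1,Q_2,Q_3\ge0$ be the charges of 5-branes along $(12345)$, $(12367)$ and $(14567)$. Let $Q_4$ be the momentum charge along the direction 1, with $Q_4>0$ the supersymmetric sign. The static black hole is [2]

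$$
ds^2=-{\cal H}^{-1/2}f\,dt^2+{\cal H}^{1/2}\big(f^{-1}d\rho^2+\rho^2d\Omega^2\big),
\qquad {\cal H}=\prod_{i=1}^4H_i ,
\tag{2.1}
$$

$$
f=1-\frac{2\mu}{\rho},\qquad H_i=1+\frac{r_i-2\mu}{\rho},\qquad r_i=\mu+\sqrt{Q_i^2+\mu^2}.
$$

Its mass and entropy are

$$
M=\frac14\sum_{i=1}^4\sqrt{Q_i^2+\mu^2},\qquad S=\pi r^2,\qquad r^4=r_1r_2r_3r_4 .
\tag{2.2}
$$

We write the chemical potentials as

$$
\Phi_i=\frac{Q_i}{r_i}=\sin\theta_i,\qquad |\theta_i|<\frac\pi2 .
$$

Then $\cos^2\theta_i=2\mu/r_i$ and $\Phi_iQ_i=r_i-2\mu$, so that

$$
4M=\sum_i\Phi_iQ_i+2\gamma r,\qquad \gamma=\prod_i(1-\Phi_i^2)^{1/4},
\qquad 4\,dM\big|_r=\sum_i\Phi_i\,dQ_i .
\tag{2.3}
$$

In these units the extremal mass of the first stack is $M_0=Q_1/4$, and (1.1) reads $S_*(E)=\pi\sqrt{Q_1}\,(8E/3)^{3/2}$.

### 2.2. General configurations

The fields independent of the $T^7$ coordinates form ${\cal N}=8$ supergravity [13]. The scalars are described by a matrix ${\cal V}\in E_{7(7)}$ in the representation $\mathbf{56}$, defined up to left multiplication by the maximal compact subgroup. Let $P$ be the symmetric part of $d{\cal V}\,{\cal V}^{-1}$. On a spatial slice $(X,g,K)$, the 28 magnetic fields and 28 electric displacements form a vector field ${\cal B}$ with values in the $\mathbf{56}$. The Gauss and Hamiltonian constraints are

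$$
{\rm div}\,{\cal B}=0,\qquad
R+({\rm tr}K)^2-|K|^2=\tfrac1{12}{\rm tr}\big(P_kP^k+P_0^2\big)+\tfrac12|{\cal V}{\cal B}|^2 ,
\tag{2.4}
$$

where $P_0$ is the component of $P$ normal to the slice. On a maximal slice, ${\rm tr}K=0$, it follows that

$$
{\rm div}\,{\cal B}=0,\qquad R\ge\tfrac1{12}{\rm tr}\,P_kP^k+\tfrac12|{\cal V}{\cal B}|^2 .
\tag{2.5}
$$

By a *configuration* we mean smooth, single-valued fields $(g,{\cal V},{\cal B})$ obeying (2.5) on a connected oriented 3-manifold $X$. We require $X$ to be complete, with one asymptotically flat end and a non-empty compact minimal boundary $\Sigma$, which need not be connected. At infinity we assume

$$
g-\delta=O(\rho^{-1/2-\epsilon}),\qquad R=O(\rho^{-3-\epsilon}),\qquad {\cal B}=O(\rho^{-2}),\qquad {\cal V}\to1,
$$

with the corresponding decay of the derivatives of $g$ and $R$.

The mass $M$ is the ADM mass, and the charge $\Gamma$ is the flux of ${\cal B}$ divided by $4\pi$. The entropy is $S=\pi r^2$, where $4\pi r^2$ is the least area in the homology class of $\Sigma$. This is the area of $\Sigma$ itself when $\Sigma$ is outermost.

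To locate the four charges in the $\mathbf{56}$ we use the standard decomposition under $SL(2)^3\times SO(4,4)$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be orthogonal vectors with $\varepsilon_a^2=\frac12$. Let $W_1,W_2,W_3$ be the sets of weights of the three 8-dimensional representations of $SO(4,4)$. Then

$$
\begin{aligned}
\text{weights:}&\quad \pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3,\qquad \pm\varepsilon_a+w,\\
\text{roots:}&\quad \pm2\varepsilon_a,\qquad \pm\varepsilon_b\pm\varepsilon_c+w,\qquad \text{the roots of }SO(4,4),
\end{aligned}
\tag{2.6}
$$

where $w\in W_a$ and $\{a,b,c\}=\{1,2,3\}$. The first eight weights span the $(\mathbf2,\mathbf2,\mathbf2)$ of $SL(2)^3$. The four charges point along

$$
e_1=|{+}{+}{+}\rangle,\quad e_2=-|{+}{-}{-}\rangle,\quad e_3=-|{-}{+}{-}\rangle,\quad e_4=-|{-}{-}{+}\rangle .
\tag{2.7}
$$

Their weights $\lambda_i$ satisfy $\lambda_i\cdot\lambda_j=2\delta_{ij}-\frac12$. The black hole (2.1) has $\Gamma=\sum Q_ie_i$ and a diagonal ${\cal V}\in SL(2)^3$, with ${\cal V}e_i={\cal H}^{1/4}H_i^{-1}e_i$. For a general configuration we put $Q_i=e_i\cdot\Gamma$ and leave the other 52 charges arbitrary.

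### 2.3. When is the static black hole dominant?

We call a static black hole *dominant* if no configuration with the same charges and no larger mass has a larger entropy. We shall prove two statements.

**(I)** *Let $\Phi_i=\sin\theta_i$ be any four numbers with $|\theta_i|<\pi/2$. Suppose that for some index $i$ one of the following holds:*

*(a) $\ \sum_{j\ne i}|\theta_j|\le\pi/2$;*

*(b) the component of ${\cal B}$ of weight $-\lambda_i$ vanishes identically.*

*Then the configuration satisfies*

$$
4M\ \ge\ \sum_{i=1}^4\Phi_iQ_i+2r\prod_{i=1}^4(1-\Phi_i^2)^{1/4}.
\tag{2.8}
$$

**(II)** *If the potentials of a static black hole satisfy*

$$
\theta_1+\theta_2+\theta_3-\theta_4>\pi ,
\tag{2.9}
$$

*there is a solution of all the constraint equations with $K=0$, the same 56 charges, a smaller mass and a larger entropy.*

By (2.3), the static black hole with potentials $\Phi_i$ saturates (2.8). It is therefore dominant whenever (a) holds, which includes all 1-charge and 2-charge black holes. Condition (b) with $i=4$ shows that every black hole (2.1) maximizes the entropy among configurations in which the Kaluza-Klein magnetic field of the first circle vanishes.

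Now fix $\mu$ and $Q_2,Q_3\ge0\ge Q_4$. Since $\theta_1\to\pi/2$ as $Q_1\to\infty$, the two statements become complementary. *The black hole is dominant for all sufficiently large $Q_1$ if and only if*

$$
\theta_2+\theta_3+|\theta_4|\le\frac\pi2 .
\tag{2.10}
$$

For the $5\perp5\perp5$ configuration this condition is $\Phi_2^2+\Phi_3^2\le1$.

## 3. The upper bound on the entropy

The spatial metric in (2.1) is conformal to that of Schwarzschild. We shall imitate this conformal transformation for an arbitrary configuration, apply the neutral Penrose inequality to the new metric, and bound the difference of the two masses by the charges. The difficulty is that the axions mix the four gauge fields with the other 52. We deal with this first.

### 3.1. Mixing due to the axions

For any system $\Delta$ of positive roots, the Iwasawa decomposition provides a global triangular gauge in which

$$
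(d{\cal V}\,{\cal V}^{-1})^T=h+n,\qquad n=\sum_{\alpha\in\Delta}x_\alpha E_\alpha ,
$$

with $h$ in the Cartan subalgebra. In an orthonormal weight basis $E_\alpha^T=E_{-\alpha}$. The generator $E_\alpha$ sends the vector of weight $\lambda$ to plus or minus the vector of weight $\lambda+\alpha$ if $\alpha\cdot\lambda=-1$, and annihilates it otherwise. From (2.6) we have ${\rm tr}\,h^2=12|h|^2$ and ${\rm tr}\,E_\alpha E_{-\alpha}=12$. Hence, for each spatial component,

$$
\tfrac16\,{\rm tr}P^2=2|h|^2+\sum_{\alpha\in\Delta}x_\alpha^2 .
\tag{3.1}
$$

Put $\Phi=\sum\Phi_ie_i$. Reversing two of the $\varepsilon_a$ preserves (2.6) and permutes the $\lambda_i$ transitively, so we may take $i=1$ in (I). In case (a) let $\Pi$ be the identity. In case (b) let $\Pi$ be the orthogonal projector which removes the weight $-\lambda_1$. We claim that $\Delta$ can be chosen so that

$$
\Pi\,{\cal V}{\cal B}={\cal V}{\cal B},\qquad e_i\cdot n\Phi=0,\qquad |\Pi\,n\Phi|^2\le\sum_{\alpha\in\Delta}x_\alpha^2 .
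\tag{3.2}
$$

Let $\Delta_+$ consist of the roots $2\varepsilon_a$, the roots $\varepsilon_b\pm\varepsilon_c+w$ with $b<c$, and the positive roots of $SO(4,4)$. We use $\Delta=\Delta_+$ in case (a) and $\Delta=-\Delta_+$ in case (b).

In both cases the roots of $SO(4,4)$ annihilate $\Phi$. Each of the 48 roots $\pm(\varepsilon_b\pm\varepsilon_c)+w$ in $\Delta$ acts on exactly one $e_i$, because two of the signs in (2.7) determine the third. The image has weight $\varepsilon_a+w$ if $\varepsilon_b$ and $\varepsilon_c$ enter the root with equal signs, and $-\varepsilon_a+w$ otherwise. These 48 weights are all different. Each such root therefore contributes $x_\alpha^2\Phi_i^2\le x_\alpha^2$ to $|n\Phi|^2$, with no cross terms.

There remain the three roots of $SL(2)^3$, whose coefficients we call $x_1,x_2,x_3$. They map $\Phi$ to the weights $-\lambda_i$.

In case (a) they annihilate $e_1$. The components of the image along $-\lambda_2,-\lambda_3,-\lambda_4$ are bounded in absolute value by those of

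$$
\Xi\begin{pmatrix}|x_1|\\|x_2|\\|x_3|\end{pmatrix},\qquad
\Xi=\begin{pmatrix}0&|\Phi_4|&|\Phi_3|\\|\Phi_4|&0&|\Phi_2|\\|\Phi_3|&|\Phi_2|&0\end{pmatrix}.
$$

Apply $\Xi$ to the positive vector $(\cos\theta_2,\cos\theta_3,\cos\theta_4)$. The first component of the result is $\sin(|\theta_3|+|\theta_4|)$, which by (a) is at most $\cos\theta_2$. The other two components are bounded in the same way. Since $\Xi$ is symmetric with non-negative entries, the Schur test gives $\|\Xi\|\le1$, and (3.2) follows.

In case (b) the component along $-\lambda_{a+1}$ is $\pm x_a\Phi_1$, and the component along $-\lambda_1$ is removed by $\Pi$. This gives the inequality in (3.2). In this gauge ${\cal V}$ is generated by the Cartan subalgebra and $\Delta_+$, for which $-\lambda_1$ is the lowest weight. The component of ${\cal V}{\cal B}$ of this weight is thus a multiple of the same component of ${\cal B}$, and vanishes. This completes the proof of (3.2).

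### 3.2. A neutral comparison metric

We use the Riemannian Penrose inequality [7] in the following form. Suppose an asymptotically flat end of a smooth complete 3-manifold with $R\ge0$ is bounded by an outermost minimal surface of total area $A$. Then its mass is at least $\sqrt{A/16\pi}$.

As in [7,14], let $\hat X$ be the double of $X$ across $\Sigma$. Fix two numbers $0<v_1<v_0<1$. We shall construct a $C^1$ function $v$, smooth away from $\Sigma$, with these properties:

- $v_1\le v\le1$, with $v\to1$ at the original end and $v\to v_1$ at the mirror end;
- the metric $g'=v^4g$ is scalar-flat wherever $v>v_0$;
- the mass of $g'$ at the original end satisfies

$$
M'\ge\tfrac12v_1^2\,r .
\tag{3.3}
$$

Choose a smooth non-decreasing function $\beta$ with $\beta(v)=0$ for $v\le v_1$, $\beta(v)=v$ for $v\ge v_0$, and $0\le\beta(v)\le v$ in between. Minimize the convex functional

$$
\int_{\hat X}\Big(4|\nabla v|^2+R\int_0^v\beta\Big)
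$$

with the prescribed limits at the two ends. A minimizer exists by the Sobolev inequality and the decay of $R\ge0$. Truncating $v$ to $[v_1,1]$ does not increase the functional, so we may take $v$ in this interval. It obeys

$$
8\nabla^2v=Uv,\qquad U=R\,\beta(v)/v,\qquad 0\le U\le R .
\tag{3.4}
$$

The doubled metric is Lipschitz, so $v$ lies in $W^{2,p}_{\rm loc}$ for every finite $p$ and is $C^1$. It approaches its limits as $O(1/\rho)$. The scalar curvature of $g'$ is $v^{-4}(R-U)$, which vanishes for $v>v_0$.

To obtain (3.3) we smooth the metric at $\Sigma$, following the idea of [15]. Near $\Sigma$ it has the form $dt^2+g_{|t|}$. Replace $|t|$ by a smooth function $\tau\ge0$ which equals $|t|$ for $|t|\ge\delta$ and satisfies $|\tau'|\le1$ and $|\tau''|\le C/\delta$. Call the resulting metric $g_\delta$. The only term of its scalar curvature which contains $\tau''$ is $-2\tau''$ times the mean curvature of the surface at distance $\tau$ from $\Sigma$. That mean curvature is $O(\delta)$ because $\Sigma$ is minimal. Thus $R(g_\delta)$ is bounded uniformly in $\delta$.

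Let $\zeta$ be a cutoff which equals 1 for $|t|\le\delta$ and 0 for $|t|\ge2\delta$. The potential $U_\delta=(1-\zeta)U+\zeta R(g_\delta)$ is smooth, uniformly bounded, and at most $R(g_\delta)$. Its negative part tends to zero in $L^{3/2}$. The equation

$$
8\nabla_\delta^2v_\delta=U_\delta v_\delta
$$

is therefore uniformly coercive, and has a smooth solution with the same limits as $v$.

The coefficients of this equation differ from those of (3.4) by bounded amounts on a set of volume $O(\delta)$. Hence $\nabla(v_\delta-v)\to0$ in $L^2$, and interior Hölder estimates give uniform convergence on compact sets. In the ends, $v_\delta-v$ solves (3.4) with $U\ge0$, so the maximum principle bounds it by $o(1)/\rho$. Consequently $v_\delta\to v$ uniformly and, by gradient estimates, the mass of $v_\delta^4g_\delta$ tends to $M'$.

The metric $v_\delta^4g_\delta$ is smooth and complete, has non-negative scalar curvature, and is at least $(v_1^4-o(1))\,g$. Its outermost minimal surface separates the two ends. Every such surface has $g$-area at least $4\pi r^2$, since folding $\hat X$ onto $X$ maps it to a cycle homologous to $\Sigma$ without increasing its area. Applying the Riemannian Penrose inequality and letting $\delta\to0$ gives (3.3).

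### 3.3. The mass carried by the charges

For $\Phi=0$, (2.8) is the neutral inequality. Otherwise we take $v_0=\sqrt\gamma$ and write $g=e^{2z}g'$, so that $z=-2\ln v$. On the region $v>v_0$ we define a function $0<u\le1$ by

$$
z=\frac14\sum_i\ln\frac{1-\Phi_i^2u^2}{1-\Phi_i^2}.
\tag{3.5}
$$

For the static black hole $u^2=f$ and $e^{4z}={\cal H}$. Note that $u^2=O(v-v_0)$ near the edge of the region.

Extend ${\cal V}$ to $\hat X$ by reflection. Extend ${\cal B}$ by minus its reflection, so that its normal component is continuous. In the rest of this section all norms and derivatives refer to $g'$. The field ${\cal B}'=e^{3z}{\cal B}$ is divergence-free, and we put ${\cal F}=e^{-z}{\cal V}{\cal B}'$. Where $v>v_0$ we have $e^{2z}R=-4\nabla^2z-2|\nabla z|^2$. Using (3.1), the constraint (2.5) becomes

$$
-8\nabla^2z\ \ge\ 4|\nabla z|^2+2|h|^2+\sum_\alpha|x_\alpha|^2+|{\cal F}|^2
\ \ge\ \sum_i|y_i|^2+\sum_\alpha|x_\alpha|^2+|{\cal F}|^2 ,
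\tag{3.6}
$$

where $y_i=\lambda_i\cdot h-\nabla z$. The second step is Bessel's inequality for the vector $(2\nabla z,\sqrt2\,h)$ and the four orthonormal vectors $(-\frac12,\lambda_i/\sqrt2)$.

We now complete squares in the manner of Bogomol'nyi. Consider the vector field

$$
Y=-4u\nabla z-u^2\,\Phi\cdot{\cal F}.
$$

Since ${\rm div}\,{\cal B}'=0$,

$$
{\rm div}(u^2\Phi\cdot{\cal F})=u\,Z\cdot{\cal F},\qquad
Z=\sum_i\Phi_i\,(2\nabla u+uy_i)\,e_i+u\,\Pi n\Phi .
$$

The projector could be inserted because $\Pi{\cal F}={\cal F}$. From (3.6), (3.2) and $|{\cal F}|^2-2Z\cdot{\cal F}\ge-|Z|^2$ we find

$$
2\,{\rm div}\,Y\ \ge\ u\sum_i\Big(|y_i|^2-\Phi_i^2|2\nabla u+uy_i|^2\Big)+u(1-u^2)\sum_\alpha|x_\alpha|^2-8\nabla u\cdot\nabla z .
$$

By (3.5), the last term equals $\sum_i4u\Phi_i^2|\nabla u|^2/(1-\Phi_i^2u^2)$. Therefore

$$
2\,{\rm div}\,Y\ \ge\ u\sum_i(1-\Phi_i^2u^2)\left|y_i-\frac{2\Phi_i^2u\nabla u}{1-\Phi_i^2u^2}\right|^2+u(1-u^2)\sum_\alpha|x_\alpha|^2\ \ge\ 0 .
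\tag{3.7}
$$

The flux of $Y$ through the sphere at infinity is $16\pi(M-M')-4\pi\sum\Phi_iQ_i$. To show that it is non-negative, let $\chi(v)$ rise linearly from 0 at $v_0+\eta$ to 1 at $v_0+2\eta$, and integrate ${\rm div}(\chi Y)$ over $\hat X$. The mirror end does not contribute, since $v<v_0$ far out in it. Nor does $\Sigma$, across which the normal component of $\chi Y$ is continuous. By (3.7), the flux is at least

$$
\int\chi'\,\nabla v\cdot Y=\int\chi'\Big(\frac{8u}{v}|\nabla v|^2-u^2(\Phi\cdot{\cal F})\cdot\nabla v\Big)
\ \ge\ -\frac1{32}\int\chi'\,u^3v\,|\Phi\cdot{\cal F}|^2 .
$$

The last integrand is supported in a fixed compact set, with $\chi'\le1/\eta$ and $u^3=O(\eta^{3/2})$ on its support. The integral tends to zero with $\eta$. Combining this with (3.3),

$$
4M\ge\sum_i\Phi_iQ_i+4M'\ge\sum_i\Phi_iQ_i+2v_1^2r .
$$

Letting $v_1^2\to\gamma$ proves (I).

### 3.4. The $E^{3/2}$ law as a bound

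Take any configuration with $Q_1>0$, and let $E=M-M_0$ with $M_0=Q_1/4$. Choose angles with $|\theta_2|+|\theta_3|+|\theta_4|\le\pi/2$, and put

$$
E'=E-\frac14\sum_{j=2}^4Q_j\sin\theta_j .
$$

Then (2.8) holds for every $\Phi_1$. It has the form of the 1-charge inequality for the mass $M_0+E'$ and the entropy $S\cos\theta_2\cos\theta_3\cos\theta_4$. Taking $\Phi_1$ close to 1 shows that $E'>0$.

Now take for $\Phi_1$ the potential of the 1-charge black hole of mass $M_0+E'$. Its entropy is $\pi(2\mu)^{3/2}r_1^{1/2}$, and (2.2) gives $3\mu\le4E'$ and $r_1\le4(M_0+E')$. We conclude that

$$
\boxed{\ S\ \le\ \frac{S_*(E')}{\cos\theta_2\cos\theta_3\cos\theta_4}\,\sqrt{1+\frac{E'}{M_0}}\ }
\tag{3.8}
$$

Setting the three angles to zero gives $S\le S_*(E)\sqrt{1+E/M_0}$, whatever the other 55 charges are. For $E\ll M_0$, the expression (1.1), including its coefficient, is thus the maximal entropy of $n_1$ 5-branes.

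For two stacks, with $E$ now measured from $(Q_1+Q_2)/4$, the static solution has $2\mu\le4E$ and $r_i\le Q_i+2\mu$. The same argument gives

$$
S\le4\pi E\sqrt{(Q_1+4E)(Q_2+4E)} ,
$$

whose leading term is the Hagedorn law of [1].

## 4. Entropy gained by emitting branes

### 4.1. Widely separated black holes

A rotation $k\in SO(2)^3\subset SL(2)^3$ acts on solutions by ${\cal V}\to k{\cal V}k^{-1}$ and ${\cal B}\to k{\cal B}$. Take finitely many rotated black holes (2.1), with masses $M_a$ and charges $\Gamma_a$, and call one of them the core. We shall construct a solution of all the constraints with $K=0$ and charge $\sum\Gamma_a$. Its mass will be arbitrarily close to $\sum M_a$, and its entropy at least that of the core. We use conformally flat data with punctures, as in [10,16].

Write $g=\psi^4\delta$ and ${\cal B}=\psi^{-6}{\cal B}_0$. With flat norms and derivatives, (2.4) becomes ${\rm div}\,{\cal B}_0=0$ and

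$$
-8\nabla^2\psi=\sigma\psi+\nu\psi^{-3}+\tfrac1{12}\psi^5\,{\rm tr}P_0^2,
\qquad \sigma=\tfrac1{12}{\rm tr}P_kP_k,\quad \nu=\tfrac12|{\cal V}{\cal B}_0|^2 .
\tag{4.1}
$$

In isotropic coordinates each black hole solves this equation with $P_0=0$ on ${\mathbb R}^3$ minus a point. Its conformal factor $\psi_a$ is superharmonic, exceeds 1, and behaves as $1+M_a/2|x|$ at infinity. Place the punctures at $L\hat n_a$, where the $\hat n_a$ are distinct unit vectors and $L$ is large.

Charges which are not mutually local would produce a Poynting flux. We avoid it by separating their field lines. As a 2-form, the Coulomb field of the $a$-th hole is $\Gamma_a\,\omega$, where $\omega$ is the solid angle form about its puncture. Choose a 1-form $\alpha_a$ on the sphere such that $\omega+d\alpha_a$ is supported in a small cap around $\hat n_a$. Replace $\omega$ by $\omega+d(\chi_a\alpha_a)$, where $\chi_a$ rises from 0 to 1 between the distances $\ell L$ and $2\ell L$ from the puncture.

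The new form is closed and has the same flux. If $\ell$ and the caps are small, the fields of different holes have disjoint supports. Near the $a$-th hole we also replace ${\cal V}_a$ by $\exp[(1-\chi_a)\ln{\cal V}_a]$, and we set ${\cal V}=1$ elsewhere.

Outside the balls of radius $\ell L$ we then have $2\sigma+\nu\le C(L^2+|x|^2)^{-2}$, with $C$ independent of $L$. For fixed $\eta>0$ put

$$
\psi=1+(1+\eta)\sum_a(\psi_a-1)+\frac{C\arctan(|x|/L)}{L|x|}.
\tag{4.2}
$$

The last term contributes $16C(L^2+|x|^2)^{-2}$ to $-8\nabla^2\psi$. For large $L$ we have $1\le\psi\le2$ outside the balls, so there $-8\nabla^2\psi>\sigma\psi+\nu\psi^{-3}$. Inside the $a$-th ball,

$$
\psi_a\le\psi=(1+\eta)\psi_a-\eta+O(1/L)\le(1+\eta)\psi_a ,
$$

and therefore

$$
-8\nabla^2\psi>(1+\eta)\big(\sigma\psi_a+\nu\psi_a^{-3}\big)\ge\sigma\psi+\nu\psi^{-3}.
$$

Since the inequality is strict everywhere, we can solve (4.1) with a smooth $P_0$ pointing along a fixed Cartan generator of $SO(4,4)$. The $P_k$ lie in the algebra of $SL(2)^3$, so the scalar momentum density, proportional to ${\rm tr}\,P_0P_k$, vanishes. The Poynting flux vanishes too, because at each point ${\cal B}$ is a single charge vector times a vector field. The momentum constraint is thus satisfied with $K=0$.

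The mass is $(1+\eta)\sum M_a+\pi C/L$. Each puncture is an additional asymptotically flat end, and we take for $X$ the region outside the outermost minimal surface. Any surface enclosing $\Sigma$ meets every ray from the puncture of the core. Since $\psi\ge\psi_{\rm core}$, its area is at least that of the smallest sphere in the metric of the core, which is the core's horizon. This completes the construction.

### 4.2. The threshold

Rotate $e_1$ by the angles $(\varphi_1,\varphi_2,\varphi_3)$, and separately by the opposite angles. By (2.7), the average of the two resulting unit vectors is $\sum q_ie_i$, where

$$
q=(c_1c_2c_3,\ -c_1s_2s_3,\ -s_1c_2s_3,\ -s_1s_2c_3),\qquad c_a=\cos\varphi_a,\quad s_a=\sin\varphi_a .
\tag{4.3}
$$

Take two 1-charge black holes of charge $t/2$, rotated in these two ways. As $\mu\to0$ they become $\frac12$-BPS branes, with total mass $t/4$ and total charge $tq$. We combine them with a core of charge $Q-tq$ and the original area. By (2.3), the total mass differs from the original one by

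$$
\tfrac14\,t\,(1-\Phi\cdot q)+O(t^2),
\tag{4.4}
$$

up to an error which can be made arbitrarily small.

The maximum $F$ of $\Phi\cdot q$ over $\varphi_1$ is given by

$$
F^2=(\Phi_1c_2c_3-\Phi_2s_2s_3)^2+(\Phi_3c_2s_3+\Phi_4s_2c_3)^2 .
$$

Choose $\varphi_2$ and $\varphi_3$ so that $p=c_2s_2c_3s_3$ is negative and

$$
|c_2c_3|\cos\theta_1=|s_2s_3|\cos\theta_2,\qquad |c_2s_3|\cos\theta_3=|s_2c_3|\cos\theta_4 .
$$

These conditions fix $|\tan\varphi_2\tan\varphi_3|$ and $|\tan\varphi_2/\tan\varphi_3|$, so they can always be met. The squares of $c_2c_3$, $s_2s_3$, $c_2s_3$ and $s_2c_3$ add up to one, and hence

$$
1-F^2=2|p|\,\big[\cos(\theta_1+\theta_2)+\cos(\theta_3-\theta_4)\big].
\tag{4.5}
$$

When (2.9) holds, $\theta_1+\theta_2$ and $\theta_3-\theta_4$ lie in $(0,\pi)$ and their sum exceeds $\pi$. Then $F>1$, and (4.4) is negative for small $t$. Spending part of the saved mass to enlarge the core proves (II). We note that the arcsine combination in (2.9) is the one familiar from the theory of quantum correlations [17].

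As an example, consider $5\perp5\perp5$ with three equal charges $Q$ and potentials $\Phi$. Its mass in units of the extremal mass is $(2+\Phi^2)/3\Phi$. By (I) it is dominant when this ratio is at least $5\sqrt2/6\approx1.18$. By (II) it is not dominant when the ratio is below $11/(6\sqrt3)\approx1.06$.

Near extremality the failure is large. The angles $(\frac\pi6,\frac\pi6,-\frac\pi3)$ give $q=\frac18(3,3,3,-1)$. For $t=\frac23Q$ the core has charges $(\frac34,\frac34,\frac34,\frac1{12})Q$, and as it approaches extremality the total mass tends to $\frac34Q$. Thus

$$
S\ge\frac{3\pi}{16}\,Q^2
$$

is attained at arbitrarily small excitation energy, whereas the static entropy vanishes as $E^{1/2}$. This is a counterpart, for classical initial data, of the effects found in [11,12]. It differs from the Einstein-Maxwell example of [18], which violates the lower bound on the area and respects the upper one.

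### 4.3. A new $E^{3/2}$ law

On the boundary of the region (2.10), the bound (3.8) remains sharp after branes have been emitted. Fix $\mu>0$, $s>0$ and angles $\theta_2,\theta_3\ge0\ge\theta_4$, each less than $\pi/2$ in absolute value, with $\theta_2+\theta_3-\theta_4=\pi/2$. Write $C_j=\cos\theta_j$, and consider

$$
Q_j=\frac{2\mu\sin\theta_j}{C_j^2}\pm\frac{s}{C_j},\qquad
4E=3\mu+\sum_{j=2}^4Q_j\sin\theta_j ,
\tag{4.6}
$$

with the upper sign for $j=2,3$ and the lower sign for $j=4$. We claim that, as $Q_1\to\infty$, the supremum of the entropy over configurations with these charges and $M\le M_0+E$ is

$$
S_{\max}=\big(1+o(1)\big)\,\frac{S_*\big(E-\frac14\sum_{j=2}^4Q_j\sin\theta_j\big)}{C_2C_3C_4}.
\tag{4.7}
$$

The upper bound is (3.8). For the lower bound we use the pair (4.3) with

$$
(\varphi_1,\varphi_2,\varphi_3)=\sqrt{\frac{s}{tC_2C_3C_4}}\;(C_2,\,C_3,\,-C_4),\qquad t\to\infty,\quad \frac t{Q_1}\to0 .
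$$

For $j\ge2$ its charges $tq_j$ tend to the terms $\pm s/C_j$ in (4.6). Its contribution to $4E$ is

$$
t(1-q_1)\ \to\ s\,\frac{C_2^2+C_3^2+C_4^2}{2C_2C_3C_4}=s\,(\tan\theta_2+\tan\theta_3-\tan\theta_4).
$$

The equality is the formula for the sum of the cotangents in a triangle with angles $\frac\pi2-|\theta_j|$.

The core carries the remaining charges. With non-extremality parameter $\mu$, its potentials tend to $\sin\theta_j$. Its contribution to $4E$ then tends to $3\mu+\sum_jQ_j^{\rm core}\sin\theta_j$, so the total energy tends to the value in (4.6). Its entropy is

$$
\big(1+o(1)\big)\,\frac{\pi\sqrt{Q_1}\,(2\mu)^{3/2}}{C_2C_3C_4}.
$$

A decrease of $\mu$ by $o(1)$ absorbs the errors in the energy, and (4.7) follows.

For instance, let $Q_2=Q_3=-Q_4=Q$ and $|\theta_j|=\pi/6$. At large $Q_1$ we obtain

$$
S_{\max}\simeq\Big(\frac43\Big)^{3/2}S_*\Big(E-\frac38Q\Big),\qquad \frac38Q<E<\frac{15}{16}Q .
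\tag{4.8}
$$

At higher energies the static black hole satisfies (2.10), and the maximum is given by (2.2). For these charges the maximal entropy is therefore known at every energy for which configurations exist, since section 3.4 requires $E>\frac38Q$. Below $E=\frac34Q$ there is no black hole of the form (2.1) at all.

## 5. Some remarks on the 3-brane interpretation

The origin of the factor $V^{-1/2}$ in (1.1) was left open in [1]. It can be seen in an exact count, by combining the index of [5] with the maximization at fixed energy used in [3,4].

Inside the $n_1$ 5-branes, the second and third stacks are 3-branes along $(123)$ and $(145)$. If $L_1,\dots,L_5$ are the sides of the 5-torus, the masses of these 3-branes and of a quantum of momentum are

$$
T_3L_1L_2L_3,\qquad T_3L_1L_4L_5,\qquad 2\pi/L_1 .
$$

Their product is $2\pi T_3^2V$. For pairwise coprime integer charges $n_1,\dots,n_4$, the logarithm of the index is asymptotic to $2\pi\sqrt{n_1n_2n_3n_4}$ [5]. Let $E$ be large compared with the three masses, and share it equally among the three constituents, rounding their numbers down to distinct primes which do not divide $n_1$. At fixed $n_1$, the logarithm of the number of supersymmetric states is then at least

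$$
\big(1-o(1)\big)\,2\pi\sqrt{\frac{n_1(E/3)^3}{2\pi T_3^2V}}=\big(1-o(1)\big)\,\frac{S_*(E)}{2\sqrt2}.
\tag{5.1}
$$

Protected 3-brane states thus have the dependence of (1.1) on $E$, $n_1$, $T_3$ and $V$. They carry net 3-brane charge, and (3.8) shows that no choice of such charges raises the horizon entropy above (1.1). We have not derived the remaining factor $2\sqrt2$ microscopically.

Our results are classical, and treat the charges as continuous. They concern fields independent of the torus coordinates, so they do not address the Gregory-Laflamme instability of a large torus [19]. They also assume (2.5) and a minimal boundary; the methods of [9] may allow general trapped surfaces. Finally, (I) and (II) leave an undecided range of potentials when $Q_1$ is finite or when all four charges have the supersymmetric sign. The proof of (I) makes no use of the momentum constraint, and we expect that it will be needed to reach the supersymmetric limit without condition (b).
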